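\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathAlphabet{\cat}{OT1}{cmss}{m}{sl}
\newcommand{\Cov}{\cat{Cov}}
\newcommand{\Tri}{\cat{Tri}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Cyc}{\mathfrak{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\half}{\tfrac12}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Triality, frames and \'etale algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
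  Triality permutes the oriented quadratic extensions of quartic
  \'etale algebras. Knus and Tignol determined the extensions that it
  fixes, using a computer-generated list of the $98$ conjugacy classes
  of subgroups of the Weyl group of type $D_4$. This note derives their
  theorem from Sylow's theorem and an abelian group of order~$9$. It
  also gives a coordinate-free proof of their theorem on the triality
  functors.
\end{abstract}
\maketitle

\section{Introduction}

The three outer vertices of the Dynkin diagram $D_4$ can be permuted
cyclically. This symmetry, known as triality, is realized by an
orthogonal transformation $\mu$ of $\RR^4$ which normalizes the Weyl
group $W=W(D_4)$. It therefore acts on the Galois cohomology set
$H^1(F,W)$ of any field $F$. The elements of this set are the
isomorphism classes of oriented quadratic extensions $S/S_0$ of \'etale
$F$-algebras with $\dim_FS_0=4$. Knus and Tignol described the action
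through functors on Galois sets \cite[Theorem~4.1]{KT} and then
determined its fixed points \cite[Theorem~6.3]{KT}: a fixed class always
comes from the centralizer in $W$ of $\mu$, or from the centralizer of a
second transformation $\rho$ of order~$3$.

This fixed point theorem is our main concern. Its proof in \cite{KT},
the only one we know of, rests on a table of the $98$ conjugacy classes
of subgroups of $W$. The table was produced with Magma, and the effect
of triality on it was checked case by case. We show that no information
on subgroups is needed. A cocycle whose class is fixed commutes with an
element of the coset $W\mu$. A power of that element lies in the same
coset and in a Sylow $3$-subgroup of $W\langle\mu\rangle$. Such a
subgroup meets the coset in just three elements, and two of them are
visibly conjugate.

Section~2 fixes the terminology on \'etale algebras and Galois sets. In
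Section~3 we identify oriented coverings with triples of frames in a
Euclidean space, which turns the relations of \cite[Theorem~4.1]{KT}
into relations between permutations of three letters. Section~4 contains
the Sylow argument. In Section~5 we deduce the fixed point theorem and
describe the fixed algebras. The resolvent polynomials and Serre's
results on Witt invariants in \cite[\S\S7--8]{KT} are not discussed.

Several ingredients are borrowed. The representation of sections by
half-sums of vectors and the use of Hurwitz quaternions both appear in
\cite[\S4]{KT}. The three frames are the three cross-polytopes inscribed
in the $24$-cell; see \cite[\S5]{Bengtsson} for their interpretation as
mutually unbiased bases. Viewing triality as a cyclic shift on triples
is the approach of \cite[\S42]{KMRT} and of Barry and Tignol \cite{BT}
for algebras with involution. The quaternionic description of
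$W\langle\mu\rangle$ is well known, see for instance \cite{KKA}.
Proposition~\ref{prop:sylow} is a form of \cite[Proposition~5.8]{KT},
which was obtained by computer, and is also related to Carter's list of
the conjugacy classes of $W(F_4)$ \cite{Carter}. Passing to the $3$-part
of an element is a standard device in finite group theory. What we need
from these sources is proved below.

\section{\'Etale algebras and oriented coverings}
\label{sec:etale}

Let $F$ be a field of any characteristic, with separable closure $F_s$,
and let $\Gamma=\Gal(F_s/F)$. All actions of $\Gamma$ are continuous for
the discrete topology. The functor
$S\mapsto\Hom_{F\text{-alg}}(S,F_s)$ is an anti-equivalence from \'etale
$F$-algebras to finite $\Gamma$-sets \cite[(18.4)]{KMRT}. It takes a
quadratic extension $S/S_0$ with $\dim_FS_0=4$ to a $\Gamma$-set $Z$ of
eight elements with an equivariant involution $z\mapsto-z$ without fixed
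points. We call such a $Z$ a \emph{covering}, and write
$\Cov_\Gamma^{2/4}$ for the groupoid of coverings.

The \emph{discriminant} $\Delta(Z)$ is the $\Gamma$-set of orderings of
$Z$ modulo even permutations. An \emph{orientation} of $Z$, or of
$S/S_0$, is an isomorphism of $\Delta(Z)$ with the trivial $\Gamma$-set
$\{1,2\}$. Oriented coverings form a groupoid $(\Cov_\Gamma^{2/4})^+$.
We write $\kappa$ for the functor which reverses the orientation and
$\mathcal F$ for the functor which forgets it.

A \emph{section} of $Z$ is a subset $s=\{z_1,\dots,z_4\}$ containing one
element from each pair $\{z,-z\}$. The class of
$(z_1,\dots,z_4,-z_1,\dots,-z_4)$ in $\Delta(Z)$ depends only on $s$,
and it changes whenever one $z_i$ is replaced by $-z_i$. The sixteen
sections thus fall into two \emph{families} of eight, indexed by
$\Delta(Z)$, and
\begin{equation}\label{eq:parity}
  \text{$s$ and $s'$ are in the same family}
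  \iff \text{$\card{s\cap s'}$ is even.}
\end{equation}
To orient $Z$ is therefore to number the two families as $C_1(Z)$ and
$C_2(Z)$, both being required to be stable under $\Gamma$. Each family is
then a covering for the involution $s\mapsto-s$. This defines the
\emph{spinor functors}
\[
  C_1,\ C_2\colon(\Cov_\Gamma^{2/4})^+\to\Cov_\Gamma^{2/4}.
\]

\section{Triality and frames}
\label{sec:frames}

Let $V$ be a Euclidean space of dimension~$4$. A \emph{frame} of $V$ is
a set $\{\pm e_1,\dots,\pm e_4\}$, where $(e_1,\dots,e_4)$ is an
orthonormal basis. Two frames $X$ and $Y$ are \emph{unbiased} if
$\langle x,y\rangle=\pm\half$ for all $x\in X$ and $y\in Y$. We identify
each section $s$ of a frame with the vector $\half\sum_{x\in s}x$.

\begin{prop}\label{prop:frames}
  Exactly two frames are unbiased to a given frame $X$, namely the two
  families of sections of $X$. They are unbiased to each other.
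\end{prop}

\begin{proof}
  The sections of $X$ are precisely the vectors $v$ such that
  $\langle v,x\rangle=\pm\half$ for all $x\in X$. Two sections have
  scalar product
  \[
    \langle s,s'\rangle=\half\card{s\cap s'}-1.
  \]
  By \eqref{eq:parity} this is $0$ or $\pm1$ within a family, and
  $\pm\half$ between the families. So the families are two unbiased
  frames. Any frame unbiased to $X$ consists of eight sections with
  integral scalar products, hence is a family.
\end{proof}

A \emph{triad} is a triple $(X_0,X_1,X_2)$ of pairwise unbiased
$\Gamma$-stable frames in a $4$-dimensional Euclidean space on which
$\Gamma$ acts by isometries. Triads form a groupoid $\Tri_\Gamma$, whose
morphisms are the equivariant isometries respecting the numbered frames.

By Proposition~\ref{prop:frames}, the frame $X_0$ of a triad is an
oriented covering, with $C_1(X_0)=X_1$ and $C_2(X_0)=X_2$. This gives a
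functor
\[
  \Phi\colon\Tri_\Gamma\to(\Cov_\Gamma^{2/4})^+.
\]
Conversely, an oriented covering $Z$ is a frame in the real vector space
generated by $Z$ with the relations $z+(-z)=0$, for a unique scalar
product. The same proposition shows that $\Psi(Z)=(Z,C_1(Z),C_2(Z))$ is
a triad. We have $\Phi\Psi=\Id$, and extending the inclusion of $X_0$
linearly gives $\Psi\Phi\simeq\Id$. Thus $\Phi$ is an equivalence.

\begin{thm}[{\cite[Theorem~4.1]{KT}}]\label{thm:functors}
  The groupoid $(\Cov_\Gamma^{2/4})^+$ has endofunctors $C_1^+$ and
  $C_2^+$ with $\mathcal F\circ C_i^+=C_i$, and there are natural
  equivalences
  \[
    (C_1^+)^3\simeq\Id,\qquad (C_1^+)^2\simeq C_2^+,\qquad
    C_1^+\kappa\simeq\kappa C_2^+.
  \]
\end{thm}

\begin{proof}
  The definition of a triad is symmetric in the three frames, so we have
  endofunctors of $\Tri_\Gamma$ given by
  \[
    c(X_0,X_1,X_2)=(X_1,X_2,X_0),\qquad t(X_0,X_1,X_2)=(X_0,X_2,X_1).
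  \]
  They satisfy $c^3=\Id$ and $ct=tc^2$, and $\kappa=\Phi t\Psi$. Put
  $C_i^+=\Phi c^i\Psi$. The covering underlying $C_i^+(Z)$ is $C_i(Z)$,
  and the relations follow from $\Psi\Phi\simeq\Id$.
\end{proof}

The orientations are characterized by $C_1(C_1^+(Z))=C_2(Z)$ and
$C_1(C_2^+(Z))=Z$, so these are the functors constructed in \cite{KT}.

\section{The Weyl group and quaternions}
\label{sec:weyl}

We now take for $V$ the real quaternions $\HH$, with orthonormal basis
$(1,i,j,k)$. Let $X_0=\{\pm1,\pm i,\pm j,\pm k\}$. The two frames
unbiased to $X_0$ consist of the vectors $\half(\pm1\pm i\pm j\pm k)$.
We call $X_1$ the one with an even number of minus signs and $X_2$ the
other, and we read indices modulo~$3$.

Let $\hW$ be the group of isometries $u$ such that $uX_r=X_{r+d(u)}$ for
some $d(u)\in\ZZ/3\ZZ$ and all $r$. The kernel of the homomorphism $d$
consists of the signed permutation matrices with an even number of
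entries $-1$. This is the Weyl group $W=W(D_4)$, of order $192$. By
Proposition~\ref{prop:frames}, an isometry $u$ lies in $\hW$ and has
$d(u)=1$ as soon as
\begin{equation}\label{eq:criterion}
  uX_0=X_1\qquad\text{and}\qquad u^{-1}X_0=X_2.
\end{equation}

\subsection{Trialitarian elements}
The matrix
\[
  \mu=\frac12\begin{pmatrix}
    1& 1& 1&-1\\
    1& 1&-1& 1\\
    1&-1& 1& 1\\
    1&-1&-1&-1
  \end{pmatrix}
\]
fixes the simple root $i-j$ and permutes the other simple roots $1-i$,
$j+k$, $j-k$ cyclically, so it is an isometry of order~$3$. Its columns
lie in $X_1$ and its rows in $X_2$, so it satisfies
\eqref{eq:criterion}.

The quaternion $\omega=-\half(1+i+j+k)\in X_1$ has order~$3$, and
$\omega^{-1}=\bar\omega\in X_2$. Define two commuting isometries of
order~$3$ by
\[
  \rho(x)=\omega x,\qquad \rho'(x)=x\omega.
\]
Multiplication by an element of $X_0$ permutes the coordinates up to
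sign. Hence $\omega^{\pm1}X_0$ and $X_0\omega^{\pm1}$ are frames
unbiased to $X_0$ which contain $\omega^{\pm1}$, and $\rho$, $\rho'$
also satisfy \eqref{eq:criterion}. Thus
\[
  d(\mu)=d(\rho)=d(\rho')=1,\qquad\card{\hW}=3\cdot192=64\cdot9.
\]
The transformations $\mu$ and $\rho$ are those of \cite{KT}. For
$u\in\hW$ we write $\tilde u$ for the automorphism $w\mapsto uwu^{-1}$
of $W$. Its group of fixed points $\Fix(\tilde u)$ is the centralizer of
$u$ in $W$.

\begin{prop}\label{prop:sylow}
  Every $v\in\hW$ such that $v^9=1$ and $d(v)=1$ is conjugate under $W$
  to $\mu$ or to $\rho$.
\end{prop}

\begin{proof}
  Since $\omega$ is not central in $\HH$, the abelian group
  $P=\langle\rho,\rho'\rangle$ has order~$9$. It is thus a Sylow
  $3$-subgroup of $\hW$, and $gvg^{-1}\in P$ for some $g\in\hW$.
  Replacing $g$ by $\rho^{-d(g)}g$, we may assume $g\in W$. The elements
  of $P$ on which $d$ takes the value~$1$ are
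  \[
    \rho,\qquad\rho',\qquad(\rho\rho')^2.
  \]
  The permutation matrix $\tau\in W$ which exchanges $i$ and $j$ is an
  anti-automorphism of $\HH$ fixing $\omega$, hence
  $\tau\rho\tau^{-1}=\rho'$. So the elements $v$ form at most two
  classes under $W$. Now $\mu$ and $\rho$ are two such elements, and
  they are not conjugate because their traces are $1$ and $-2$.
\end{proof}

\subsection{The action on cohomology}
The set $H^1(F,W)$ consists of the continuous homomorphisms
$\varphi\colon\Gamma\to W$ modulo conjugation in $W$. Each $\varphi$
makes $(X_0,X_1,X_2)$ into a triad. Every triad is isomorphic to one of
these: choose an orthonormal basis in its first frame whose half-sum
lies in its second frame. Two of these triads are isomorphic exactly
when the homomorphisms are conjugate in $W$. So $H^1(F,W)$ classifies
triads, hence also oriented coverings and oriented extensions $S/S_0$.

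The isometry $\mu$ carries $(X_2,X_0,X_1)$ to $(X_0,X_1,X_2)$, and it
transports the action $\varphi$ to $\tilde\mu\circ\varphi$. Therefore
$C_2^+$ acts on $H^1(F,W)$ by
\[
  [\varphi]\mapsto[\tilde\mu\circ\varphi],
\]
and $C_1^+$ acts by the inverse map. We write $H^1(F,W)^{\Cyc_3}$ for
the set of fixed classes.\footnote{In \cite{KT} this set is introduced
  by means of an arbitrary outer automorphism of order~$3$. The choice
  is immaterial, because the outer automorphism group of $W$ is
  $\Sym_3\times\Sym_2$ \cite[Theorem~31]{FH}, which has only one
  subgroup of order~$3$. This fact is not used in our proofs.}

\section{\'Etale algebras fixed under triality}
\label{sec:fixed}

\subsection{The fixed classes}

\begin{thm}[{\cite[Theorem~6.3]{KT}}]\label{thm:main}
  For every field $F$, the set $H^1(F,W)^{\Cyc_3}$ is the union of the
  images of the two maps
  \[
    H^1\bigl(F,\Fix(\tilde\mu)\bigr)\to H^1(F,W),\qquad
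    H^1\bigl(F,\Fix(\tilde\rho)\bigr)\to H^1(F,W).
  \]
\end{thm}

\begin{proof}
  Since $\rho\in W\mu$, the automorphisms $\tilde\mu$ and $\tilde\rho$
  act in the same way on $H^1(F,W)$. Both images therefore consist of
  fixed classes.

  Conversely, let $[\varphi]$ be fixed. There is an $a\in W$ such that
  \[
    \mu\varphi(\gamma)\mu^{-1}=a\varphi(\gamma)a^{-1}
    \qquad\text{for all $\gamma\in\Gamma$.}
  \]
  Then $a^{-1}\mu$ commutes with $\varphi(\Gamma)$, and so does
  $v=(a^{-1}\mu)^{64}$. We have $v^9=1$ because $\card{\hW}=64\cdot9$,
  and $d(v)=1$ because $64\equiv1\pmod 3$. By
  Proposition~\ref{prop:sylow} there is a $w\in W$ such that $wvw^{-1}$
  is $\mu$ or $\rho$. The cocycle $w\varphi w^{-1}$ represents
  $[\varphi]$ and takes its values in $\Fix(\tilde\mu)$ or in
  $\Fix(\tilde\rho)$.
\end{proof}

\subsection{The fixed algebras}
Theorem~\ref{thm:main} was proved without knowing the two centralizers.
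To translate it into a statement on algebras we now determine them,
recovering by hand the groups found in
\cite[Propositions~5.10 and~5.11]{KT}. Since $X_0$ is a group and
$X_r=\omega^rX_0=X_0\omega^r$, the union $\HH^1=X_0\cup X_1\cup X_2$ is
a group of order $24$, the group of Hurwitz units.

\begin{prop}\label{prop:centralizers}
  1) The group $\Fix(\tilde\mu)$ is conjugate in $W$ to
  $\{\pm1\}\times\Sym_3$, where $\Sym_3$ fixes $1$ and permutes $i$,
  $j$, $k$.\\
  2) The group $\Fix(\tilde\rho)$ is isomorphic to $\HH^1$, and $X_0$
  is isomorphic to $\HH^1/\langle\omega\rangle$ as an $\HH^1$-set.
\end{prop}

\begin{proof}
  We use twice that an element of $W$ fixing $1$ and $\omega$ permutes
  $i$, $j$, $k$.

  1) By the proof of Proposition~\ref{prop:sylow}, $\mu$ is conjugate
  under $W$ to $m=(\rho\rho')^2$, which maps $x$ to
  $\omega^{-1}x\omega^{-1}$. On the plane $\Pi=\RR+\RR\omega$, the map
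  $m$ is multiplication by $\omega$. On $\Pi^\perp$ it is the identity,
  since $x\omega^{-1}=\omega x$ for $x\in\Pi^\perp$. Hence
  $\{\pm1\}\times\Sym_3$ commutes with $m$. Conversely, if $g\in W$
  commutes with $m$, it preserves $\Pi\cap X_0=\{\pm1\}$. Changing its
  sign, we may assume $g(1)=1$. Then $g(\omega)=gm(1)=\omega$, so
  $g\in\Sym_3$.

  2) For $h\in X_r$ put $g_h(x)=\omega^rxh^{-1}$. This isometry
  preserves the three frames and commutes with $\rho$. The homomorphism
  $h\mapsto g_h$ embeds $\HH^1$ in $\Fix(\tilde\rho)$, because $g_h=1$
  forces $h$ to be a central power of $\omega$. Its image is transitive
  on $X_0$, and $g_h(1)=1$ exactly when $h\in\langle\omega\rangle$. Now
  let $g\in\Fix(\tilde\rho)$ fix $1$. It also fixes $\omega$, so
  $g(i)\in\{i,j,k\}$, and $g(i)$ determines $g$ because
  $(1,\omega,i,\omega i)$ is a basis of $\HH$. Hence
  $\card{\Fix(\tilde\rho)}\le8\cdot3$, and the embedding is onto.
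\end{proof}

\begin{cor}\label{cor:algebras}
  An oriented quadratic extension $S/S_0$ with $\dim_FS_0=4$ has its
  class fixed under triality if and only if, forgetting the orientation,
  it is isomorphic to one of the following:
  \begin{enumerate}
  \item[(a)] $S=K\times(K\otimes_FE)$ and $S_0=F\times E$, where $K$ is
    a quadratic and $E$ a cubic \'etale $F$-algebra;
  \item[(b)] $S=M^{\langle\omega\rangle}$ and
    $S_0=M^{\langle-\omega\rangle}$, where $M$ is a Galois
    $\HH^1$-algebra over $F$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Under $\{\pm1\}\times\Sym_3$, the set $X_0$ is the disjoint union of
  $\{\pm1\}$ and $\{\pm1\}\times\{i,j,k\}$. Under $\HH^1$ it is
  $\HH^1/\langle\omega\rangle$, and its quotient by $\pm1$ is
  $\HH^1/\langle-\omega\rangle$. Cocycles with values in these two
  groups thus give exactly the extensions (a) and (b). By
  Theorem~\ref{thm:main} these are the extensions which have a fixed
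  orientation. If one orientation is fixed, so is the other, since
  $C_1^+\kappa\simeq\kappa C_2^+$.
\end{proof}

\begin{remark}
  The form (a) was already noted in \cite{KT}, after Theorem~6.3. The
  two cases parallel the two types of trialitarian automorphisms of
  algebraic groups of type $D_4$. Outside characteristic~$3$, their
  groups of fixed points are of type $G_2$ and $A_2$, see \cite{CKT}.
\end{remark}

\end{document}
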